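\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The optimal product formula for correspondences]{The optimal product formula for relative dynamical degrees of correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be any dominant correspondence of a projective variety over an algebraically closed field. We find the best possible upper and lower product inequalities for the dynamical degrees of the correspondences $f$ that are semi-conjugate to $g$. In particular, the product formula holds for all such $f$ if and only if the normalised degrees of all irreducible components of $g^n$ grow at the same exponential rates. Truong proved the formula when $g$ is a multiple of a rational map. We also give two exact formulas valid for every semi-conjugacy, one through mixed dynamical degrees and one through a variational principle. Finally, we determine the dimensions and degrees in which the product formula holds for all irreducible $f$.
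\end{abstract}

\maketitle

\section{Introduction}

The dynamical degrees $\lambda_p(f)$ measure how fast the iterates of $f$ increase the degrees of cycles of codimension $p$. Over $\mathbb C$ they were constructed in \cite{RS,DS1} for rational maps and in \cite{DS2} for correspondences. When a rational map $f$ preserves a fibration $\pi$, the product formula of Dinh and Nguyen \cite{DN} computes them from the map $g$ on the base and from the relative dynamical degrees $\lambda_q(f|\pi)$. This formula was extended to K\"ahler manifolds in \cite{DNT}, to arbitrary characteristic in \cite{T,Dang}, and to twisted rational maps in \cite{AX}.

Truong \cite{T} defined relative dynamical degrees for correspondences. In this setting the product formula reads
\begin{equation}\label{PF}
\lambda_0(g)\lambda_p(f)=\max_j\lambda_j(g)\lambda_{p-j}(f|\pi).
\end{equation}
His main theorem proves \eqref{PF} when the base is smooth and $g$ is a multiple of a rational map. His Theorem 1.2 proves the inequality $\geq$ when the base is smooth and infinitely many iterates of $g$ are irreducible. He left open whether this inequality can fail on irreducible varieties. As far as we know, these results have not been improved for multi-valued $g$. Here we determine, for every $g$, the best statement of this form.

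\medskip
{\bf Notation.} The field $K$ is algebraically closed, of any characteristic. Varieties are irreducible and projective, and may be singular. A \emph{correspondence} $f$ of $X$ is always dominant: its graph $\Gamma_f$ is a positive integer combination of subvarieties of $X\times X$ of dimension $\dim X$, each mapping onto both factors. We write $\sharp f$ for the number of distinct subvarieties that occur, and call $f$ \emph{irreducible} if $\sharp f=1$. A \emph{semi-conjugacy} $\pi:(X,f)\to(Y,g)$ is a dominant rational map with $\pi\circ f=g\circ\pi$. Replacing $X$ by the graph of $\pi$, we take $\pi$ to be regular.

We put $k=\dim X$, $l=\dim Y$ and $e=k-l$. The symbol $\max_j$ refers to the range $0\le j\le l$, $0\le p-j\le e$. We fix ample divisors $H$ on $X$ and $L$ on $Y$, and also write $L$ for $\pi^*L$. On a product, the subscripts $0$ and $1$ denote pullback from the first and second factor.

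For an irreducible component $G$ of the graph of $g^n$, put
\[
\delta_j(G)=\frac{(G\cdot L_0^{l-j}L_1^j)}{(G\cdot L_0^l)}.
\]
Taking the minimum and the maximum over these components, define
\[
\alpha_j^-(g)=\lim_{n\to\infty}\min_G\delta_j(G)^{1/n},\qquad
\alpha_j^+(g)=\lim_{n\to\infty}\max_G\delta_j(G)^{1/n}.
\]
These are analogues of the lower and joint spectral radii of a set of matrices.

\begin{theorem}\label{main}
Let $g$ be any correspondence of $Y$. The limits $\alpha_j^\pm(g)$ exist, do not depend on $L$, and satisfy $0<\alpha_j^-(g)\le\lambda_j(g)/\lambda_0(g)\le\alpha_j^+(g)$.

1) {\bf Product inequalities.} For every semi-conjugacy $\pi:(X,f)\to(Y,g)$ and every $p$,
\[
\max_j\alpha_j^-(g)\lambda_{p-j}(f|\pi)\le\lambda_p(f)\le\max_j\alpha_j^+(g)\lambda_{p-j}(f|\pi).
\]

2) {\bf Optimality.} No coefficient can be improved for the given $g$. Precisely, let $c_0,\dots,c_l>0$. If $\lambda_p(f)\le\max_jc_j\lambda_{p-j}(f|\pi)$ for all semi-conjugacies onto $(Y,g)$ and all $p$, then $c_j\ge\alpha_j^+(g)$ for all $j$. If the opposite inequality always holds, then $c_j\le\alpha_j^-(g)$ for all $j$.

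3) {\bf Product formula.} Formula \eqref{PF} holds for all semi-conjugacies onto $(Y,g)$ and all $p$ if and only if $\alpha_j^-(g)=\alpha_j^+(g)$ for all $j$. The inequality $\geq$ in \eqref{PF} always holds if and only if $\alpha_j^-(g)=\lambda_j(g)/\lambda_0(g)$ for all $j$.

4) {\bf Few components.} Let $\pi:(X,f)\to(Y,g)$ be a semi-conjugacy. If $\liminf\sharp g^n/n=0$, then \eqref{PF} holds. If $\liminf\sharp f^n/n=0$, then $q\mapsto\lambda_q(f|\pi)$ is log-concave.
\end{theorem}

If $g$ is a multiple of a rational map $g'$, then $\alpha_j^\pm(g)=\lambda_j(g')$ and part 1) is Truong's formula. Part 4) turns the inequality of \cite[Theorem 1.2]{T} into an equality, under a weaker hypothesis. It also extends the log-concavity in \cite[Theorem 1.1]{T}, which assumes $\sharp f^n=1$ infinitely often.

When \eqref{PF} fails, it is replaced by the following identities.

\begin{theorem}\label{mixed}
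Let $\pi:(X,f)\to(Y,g)$ be any semi-conjugacy. For $0\le j\le l$ and $0\le q\le e$, the mixed dynamical degree
\[
\lambda_{j,q}=\lim_{n\to\infty}(\Gamma_{f^n}\cdot L_0^{l-j}L_1^jH_0^{e-q}H_1^q)^{1/n}
\]
exists and does not depend on $H$ and $L$. We have $\lambda_{j,0}=\lambda_j(g)$ and $\lambda_{0,q}=\lambda_q(f|\pi)$.

1) {\bf Generically finite invariance.} Let $\pi':(X',f')\to(Y',g')$ be another semi-conjugacy. Suppose that $\varphi:(X',f')\to(X,f)$ and $\psi:(Y',g')\to(Y,g)$ are generically finite semi-conjugacies with $\pi\circ\varphi=\psi\circ\pi'$. Then $\pi$ and $\pi'$ have the same mixed dynamical degrees.

2) {\bf Mixed product formula.} For every $p$, we have $\lambda_p(f)=\max_j\lambda_{j,p-j}$.

3) {\bf Variational principle.} Let $d=\lambda_0(f)$. For an ergodic shift-invariant probability measure $\mu$ on $\{1,\dots,d\}^{\mathbb N}$, let $\lambda_p(f;\mu)$, $\lambda_j(g;\mu)$ and $\lambda_q(f|\pi;\mu)$ be the dynamical degrees along $\mu$-typical branches, defined in \eqref{mu}. These three sequences are log-concave, and
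\[
\lambda_0(g;\mu)\lambda_p(f;\mu)=\max_j\lambda_j(g;\mu)\lambda_{p-j}(f|\pi;\mu).
\]
Their maxima over $\mu$ are $\lambda_p(f)$, $\lambda_j(g)$ and $\lambda_q(f|\pi)$.

4) {\bf No further relation.} Every array of positive rational numbers indexed by $0\le j\le l$, $0\le q\le e$ is proportional to the array $(\lambda_{j,q})$ of a semi-conjugacy $(\mathbb P^1)^k\to(\mathbb P^1)^l$.
\end{theorem}

For relative dynamical degrees, the equality in part 1) is proved in \cite[Theorem 1.3]{T} when $X$ is smooth and $\pi$ is regular, or when resolution of singularities is available.

Our last result assumes that $f$ is irreducible, with no condition on its iterates.

\begin{theorem}\label{irr}
Let $0\le l\le k$ and $0\le p\le k$. Formula \eqref{PF} holds in degree $p$ for all semi-conjugacies with $\dim X=k$, $\dim Y=l$ and $f$ irreducible if and only if
\[
\min\{l,\;k-l,\;p,\;k-p\}\le1.
\]
For every other triple $(k,l,p)$, both strict inequalities occur, over every $K$.
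\end{theorem}

{\bf Main idea for the proof of Theorem \ref{main}.} The branches of $f$ are automorphisms of the algebraic closure of $K(X)$. The degrees of $f^n$ then become sums over words in these automorphisms. The summands are submultiplicative up to a constant that depends only on $k$. We may therefore use the polarisation $H+tL$ and let $t\to\infty$ before $n\to\infty$. This gives the mixed product formula, and hence part 1).

For part 2) we construct extensions of $g$ by polynomial maps. Their degrees detect which components of $g^M$ a given orbit passes through, and give these components prescribed weights. An argument with moments then isolates the fastest and the slowest branches.

\begin{remark}
1) The condition in Theorem \ref{main}(4) cannot be relaxed to linear growth. On $\mathbb P^1\times\mathbb P^1$, let $f$ be the sum of the maps $(y^2,z)$ and $(y,z^2)$, and let $\pi(y,z)=y$. Then $\sharp g^n=n+1$, and
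\[
\lambda_0(g)\lambda_2(f)=2\cdot4<3\cdot3=\lambda_1(g)\lambda_1(f|\pi).
\]
The counterexamples to log-concavity in \cite[Remark 1.5]{T} also have $\sharp f^n=n+1$.

2) Several ingredients come from earlier work. The description of correspondences by double cosets of field automorphisms is found in \cite{R,JR}. Mixed intersection numbers already appear in \cite{DN}. The derivation of submultiplicativity from the reverse Khovanskii--Teissier inequality follows \cite{Dang,JL}. Relative degrees of rational maps are computed on the generic fibre in \cite{AX}. Kingman's theorem is applied to degrees of random compositions in \cite{Hi}.
\end{remark}

{\bf Organisation of the paper.} Section 2 defines degrees of field automorphisms, and Section 3 relates them to correspondences. Section 4 constructs the extensions needed for optimality. The theorems are proved in Section 5. Section 6 gives an application to primitive correspondences.

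\section{Degrees of field automorphisms}

\subsection{Two inequalities}
Let $D_0,D_1,D_2$ be nef divisors on a variety of dimension $e$ over an algebraically closed field. The Khovanskii--Teissier inequality says that $q\mapsto(D_0^{e-q}D_1^q)$ is log-concave \cite[Example 1.6.4 and Remark 1.6.5]{Laz}. These numbers are positive if $D_0$ and $D_1$ are also big. The reverse inequality \cite[Theorem 1.1]{JL} says that
\begin{equation}\label{rKT}
(D_1^e)(D_0^{e-q}D_2^q)\le\binom eq(D_0^{e-q}D_1^q)(D_1^{e-q}D_2^q).
\end{equation}

\subsection{Normalised degrees}
Let $\Omega$ be an algebraically closed extension of $K$ of transcendence degree $k$. A \emph{model} is a triple $x=(X,H,\xi)$, where $X$ has dimension $k$, $H$ is ample, and $\xi\in X(\Omega)$ lies over the generic point. The group $\operatorname{Aut}(\Omega/K)$ acts on models through the coordinates of $\xi$.

Let $K\subset E\subset\Omega$ be an algebraically closed subfield, with $\operatorname{trdeg}(\Omega/E)=e$. Given models $x_0,\dots,x_r$, let $Z_E(x_0,\dots,x_r)$ be the Zariski closure over $E$ of the point $(\xi_0,\dots,\xi_r)$. It is an $E$-variety of dimension $e$, and forgetting factors gives generically finite surjections. In particular the pullbacks $H_i$ of the polarisations are nef and big. Put
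\[
\delta_q^E(x_0,x_1)=\frac{(H_0^{e-q}H_1^q)}{(H_0^e)}>0,
\]
computed on $Z_E(x_0,x_1)$ or on any generically finite cover of it. For a fixed model $x$ and an automorphism $\sigma$ with $\sigma E=E$, put $\delta_q^E(\sigma)=\delta_q^E(x,\sigma x)$.

\begin{lemma}\label{sub}
Let $C=2^k$.

a) We have $\delta_q^E(\sigma\tau)\le C\delta_q^E(\sigma)\delta_q^E(\tau)$. Moreover $\delta_0^E=1$, and $\delta_e^E$ is multiplicative.

b) Changing the model changes $\log\delta_q^E(\sigma)$ by an amount bounded independently of $\sigma$.

c) The sequence $q\mapsto\delta_q^E(\sigma)$ is log-concave.
\end{lemma}

\begin{proof}
Inequality \eqref{rKT} on $Z_E(x_0,x_1,x_2)$ gives
\[
\delta_q^E(x_0,x_2)\le C\delta_q^E(x_0,x_1)\delta_q^E(x_1,x_2).
\]
For $q=e$ this is an identity once $C$ is removed. Also $\delta_q^E(\sigma x_0,\sigma x_1)=\delta_q^E(x_0,x_1)$, because conjugating a variety by an automorphism of $E$ preserves intersection numbers. The chain $x,\sigma x,\sigma\tau x$ now gives a), and the chain $x',x,\sigma x,\sigma x'$ gives b). Part c) is the Khovanskii--Teissier inequality.
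\end{proof}

\subsection{Monomial automorphisms}
Let $z_1,\dots,z_e$ be a transcendence basis of $\Omega/E$, and write $z^v=\prod z_i^{v_i}$. An automorphism $\sigma$ preserving $E$ has \emph{type} $A\in GL_e(\mathbb Q)$ if $\sigma(z^v)=z^{Av}$ for all $v$ in a subgroup of finite index in $\mathbb Z^e$. Types multiply under composition. Every type occurs: if $mA$ is integral, send the transcendence basis $(z_i^m)$ to the transcendence basis $(z^{mA\mathbf e_i})$ and extend to $\Omega$.

Let $\|\wedge^qA\|$ be the sum of the absolute values of the $q\times q$ minors of $A$. The symbol $\asymp$ means equality up to a factor bounded above and below by positive constants. For monomial maps the next lemma is due to Favre--Wulcan \cite{FW} and Lin \cite{Lin}.

\begin{lemma}\label{mono}
If $\sigma$ has type $A$, then $\delta_q^E(\sigma)\asymp\|\wedge^qA\|$, with constants independent of $\sigma$ and $A$.
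\end{lemma}

\begin{proof}
By Lemma \ref{sub}(b) we may use a model $V\times(\mathbb P^1)^e$, where $K(V)$ has algebraic closure $E$, the coordinates on $(\mathbb P^1)^e$ are the $z_i$, and the polarisation on this factor is $\mathcal O(1,\dots,1)$. Take $m$ sufficiently divisible and $s_i^m=z_i$. Then $\sigma z_i=\zeta_is^{mA\mathbf e_i}$ for roots of unity $\zeta_i$, so $Z_E(x,\sigma x)$ is parametrised by the torus with coordinates $s$.

Choose $e-q$ of the functions $z_i$ and $q$ of the functions $\sigma z_i$. The degree of the resulting map from this torus to $(\mathbb P^1)^e$ is $m^e$ times the absolute value of the corresponding $q\times q$ minor of $A$. Expanding the intersection numbers gives $\delta_q^E(\sigma)=\binom eq^{-1}\|\wedge^qA\|$ on this model.
\end{proof}

\section{Correspondences}

\subsection{Branches}
Let $\Omega$ be an algebraic closure of $K(X)$, let $\xi\in X(\Omega)$ be the tautological point, and let $U=\operatorname{Aut}(\Omega/K(X))$. Every $K$-embedding $K(X)\to\Omega$ extends to an automorphism of $\Omega$. Hence every $\Omega$-point over the generic point of $X$ has the form $\sigma\xi$. Let $\Gamma_\sigma\subset X\times X$ be the closure over $K$ of $(\xi,\sigma\xi)$.

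A correspondence $f$ is determined by the zero-cycle $f(\xi)$, the fibre of $\Gamma_f$ over $\xi$. For instance, $\Gamma_\sigma(\xi)$ is the orbit $U\sigma\xi$, with each point counted with the inseparable degree of the first projection. Write
\[
f(\xi)=[\sigma_1\xi]+\dots+[\sigma_d\xi],
\]
with repetitions allowed. We call $\sigma_1,\dots,\sigma_d$ a list of \emph{branches} of $f$. For a word $w=w_1\cdots w_n$ in $\{1,\dots,d\}$, put $\sigma_w=\sigma_{w_1}\cdots\sigma_{w_n}$. Since $f$ is defined over $K$, we have $f(\tau\xi)=\sum_i[\tau\sigma_i\xi]$ for every $\tau$. By induction,
\begin{equation}\label{words}
f^n(\xi)=\sum_{|w|=n}[\sigma_w\xi].
\end{equation}
Thus the components of $f^n$ are exactly the $\Gamma_{\sigma_w}$. A component of multiplicity $m$, whose first projection has degree $b$, arises from $mb$ words.

\subsection{Semi-conjugacies}
Let $\pi:(X,f)\to(Y,g)$ be a semi-conjugacy, put $\eta=\pi(\xi)$, and let $\Omega_Y$ be the algebraic closure of $K(Y)$ in $\Omega$. The equation $\pi\circ f=g\circ\pi$ says that $g(\eta)=\sum_i[\sigma_i\eta]$. So each $\sigma_i$ preserves $\Omega_Y$, and the restrictions $\bar\sigma_i$ form a list of branches of $g$.

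For $\sigma$ preserving $\Omega_Y$, put
\[
\delta_p^X(\sigma)=\delta_p^K(\sigma),\qquad
\delta_q^\pi(\sigma)=\delta_q^{\Omega_Y}(\sigma),\qquad
\delta_j^Y(\sigma)=\delta_j^K(\bar\sigma)=\delta_j(\Gamma_{\bar\sigma}).
\]
The first two use the model $x=(X,H,\xi)$, and the third uses $(Y,L,\eta)$.

If $\delta$ is one of these functions, we abbreviate $\delta(\sigma_w)$ to $\delta(w)$. By Lemma \ref{sub}, $C\delta$ is submultiplicative. Since also $1\le C\delta(\sigma)\delta(\sigma^{-1})$, we have $|\log\delta(w)|=O(|w|)$.

\begin{lemma}\label{split}
For every $\sigma$ preserving $\Omega_Y$,
\begin{equation}\label{factor}
\frac{(\Gamma_\sigma\cdot L_0^{l-j}L_1^jH_0^{e-q}H_1^q)}{(\Gamma_\sigma\cdot L_0^lH_0^e)}=\delta_j^Y(\sigma)\delta_q^\pi(\sigma).
\end{equation}
In particular $\delta_j^Y(\sigma)$ and $\delta_q^\pi(\sigma)$ depend only on $\Gamma_\sigma$. Moreover,
\begin{equation}\label{sum}
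(\Gamma_{f^n}\cdot L_0^{l-j}L_1^jH_0^{e-q}H_1^q)=(L^lH^e)\sum_{|w|=n}\delta_j^Y(w)\delta_q^\pi(w).
\end{equation}
\end{lemma}

\begin{proof}
The map $\pi\times\pi$ sends $\Gamma_\sigma$ onto $\Gamma_{\bar\sigma}$, and $\Omega_Y$ is an algebraic closure of $K(\Gamma_{\bar\sigma})$. The variety $Z=Z_{\Omega_Y}(x,\sigma x)$ is a component of the geometric generic fibre. All components of this fibre are Galois conjugate, so $H_0$ and $H_1$ have the same intersection numbers on each. By the projection formula, the numerator in \eqref{factor} equals
\[
m\,(\Gamma_{\bar\sigma}\cdot L_0^{l-j}L_1^j)\,(Z\cdot H_0^{e-q}H_1^q),
\]
where $m$ counts the components with multiplicity. Dividing by the case $j=q=0$ gives \eqref{factor}. The denominator in \eqref{factor} is $(L^lH^e)$ times the degree of the first projection of $\Gamma_\sigma$. Hence \eqref{sum} follows from \eqref{words}.
\end{proof}

\section{Extensions with prescribed relative degrees}

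Fix a correspondence $g$ of $Y$, with branches $\gamma_1,\dots,\gamma_d$. Let $M\ge2$, and let $\theta$ be a positive function on the set of components of $g^M$. For a word $w$ of length $n\ge M$, put $y_i=\gamma_{w_1}\cdots\gamma_{w_i}\eta$. The pair $(y_i,y_{i+M})$ is a generic point of the component $G(w,i)$ of $g^M$ given by the subword $w_{i+1}\cdots w_{i+M}$. Define
\begin{equation}\label{Theta}
\Theta(w)=\prod_{i=0}^{n-M}\theta(G(w,i)).
\end{equation}

\begin{lemma}\label{realise}
Let $0<\epsilon<1$. There are an integer $N$, a semi-conjugacy $\pi:(Y\times(\mathbb P^N)^M,f)\to(Y,g)$ with branches extending the $\gamma_i$, and constants $R,C'>0$, such that for all words $w$ of length $n\ge M$,
\begin{gather*}
C'^{-1}(1-\epsilon)^nR^n\Theta(w)\le\delta_M^\pi(w)\le C'(1+\epsilon)^nR^n\Theta(w),\\
\delta_q^\pi(w)\le C'(\epsilon R)^n\quad\text{for }q\ne M.
\end{gather*}
\end{lemma}

\begin{proof}
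Let $G_1,\dots,G_m$ be the distinct components of $g^M$, and put $\theta_r=\theta(G_r)$. After reordering the components and rescaling $\theta$, we may assume $1=\theta_1\ge\dots\ge\theta_m>0$.

\smallskip
{\bf Step 1: linear maps that recognise a component.} Let $Y_0\subset Y$ be a non-empty affine open set. For each $r$, choose a regular function $P_r$ on $Y_0\times Y_0$ that vanishes identically on every $G_s$ with $s\ne r$, but not on $G_r$. Write
\[
P_r(y,y')=\sum_{s=1}^{m'}a_{sr}(y)b_s(y'),
\]
with $a_{sr}$ and $b_s$ regular on $Y_0$. Put $N=m+m'+1$. Define linear automorphisms of $\mathbb A^N$ by
\begin{align*}
T_y:&\quad x_{m+s}\mapsto x_{m+s}+\sum_{r=1}^ma_{sr}(y)x_r\qquad(1\le s\le m'),\\
T'_{y'}:&\quad x_N\mapsto x_N+\sum_{s=1}^{m'}b_s(y')x_{m+s},
\end{align*}
with the other coordinates fixed. If $(y,y')$ is a generic point of $G_r$, the last coordinate of $T'_{y'}T_y(x)$ is
\begin{equation}\label{last}
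P_r(y,y')x_r+\sum_sb_s(y')x_{m+s}+x_N,\qquad\text{with }P_r(y,y')\ne0.
\end{equation}

\smallskip
{\bf Step 2: a monomial map close to rank one.} Consider the pairs $(v,\phi)\in\mathbb R^N\times\mathbb R^N$ with $v_1>\dots>v_N>0$, all $\phi_i>0$, and
\begin{equation}\label{open}
(1-\epsilon)\theta_r<\phi_Nv_r<\phi_Nv_r+v_1\sum_{i<N}\phi_i<(1+\epsilon)\theta_r\qquad(1\le r\le m).
\end{equation}
They form an open set. It is non-empty: take $v_r$ close to $\theta_r$ for $r\le m$, and $\phi$ close to $(0,\dots,0,1)$.

Let $B$ be the companion matrix of $t^N-3t^{N-1}-1$. By Rouch\'e's theorem it has $N-1$ eigenvalues in the open unit disc, and one real eigenvalue $\beta>1$. Thus $\beta^{-\nu}B^\nu$ converges to a matrix of rank one. As $GL_N(\mathbb Q)$ is dense in $GL_N(\mathbb R)$, there are $S_1,S_2\in GL_N(\mathbb Q)$ such that $\beta^{-\nu}S_1B^\nu S_2$ converges to $(v_i\phi_r)_{i,r}$, with $(v,\phi)$ in the open set above. Let $a$ be the product of common denominators of $S_1$ and $S_2$, and put
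\[
A=aS_1B^\nu S_2,\qquad R=a\beta^\nu.
\]
As $\nu\to\infty$,
\begin{equation}\label{A}
A_{ir}=Rv_i\phi_r(1+o(1)),\qquad \|\wedge^qA\|=o(R)\quad\text{for }q\ne1.
\end{equation}
For large $\nu$, the matrix $A$ is invertible and has positive integer entries. Let $\Phi:\mathbb A^N\to\mathbb A^N$ be the dominant map $\Phi(x)_i=\prod_rx_r^{A_{ir}}$.

Let $F$ be a dominant polynomial self-map of $\mathbb A^N$ over $\Omega_Y$, and let $\mathbf d$ be the vector of degrees of its coordinates. The degree vector of $\Phi F$ is $A\mathbf d$, and
\[
(A\mathbf d)_i=Rv_i\langle\phi,\mathbf d\rangle(1+o(1)),
\]
uniformly in $\mathbf d$. For large $\nu$ these degrees are strictly decreasing in $i$.

Now let $(y,y')$ be a generic point of $G_r$, and let $\mathbf d'$ be the degree vector of $T'_{y'}T_y\Phi F$. No leading terms can cancel in \eqref{last}, so $\mathbf d'_N=(A\mathbf d)_r$. The other entries of $\mathbf d'$ are at most $(A\mathbf d)_1$. By \eqref{open}, for $\nu$ large independently of $F$,
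\begin{equation}\label{step}
(1-\epsilon)R\theta_r\le\frac{\langle\phi,\mathbf d'\rangle}{\langle\phi,\mathbf d\rangle}\le(1+\epsilon)R\theta_r.
\end{equation}

\smallskip
{\bf Step 3: the correspondence.} Define a dominant polynomial self-map of $(\mathbb A^N)^M$ by
\[
h_{y,y'}(Z_1,\dots,Z_M)=(\Phi T'_{y'}Z_M,\;T_yZ_1,\;Z_2,\dots,Z_{M-1}).
\]
Replace each component $G$ of $\Gamma_g$ by the closure of
\[
\{((y,Z),(y',h_{y,y'}Z)):\ (y,y')\in G\cap(Y_0\times Y_0),\ Z\in(\mathbb A^N)^M\},
\]
keeping its multiplicity. This defines a correspondence $f$ of $Y\times(\mathbb P^N)^M$ with $\pi\circ f=g\circ\pi$.

Write $\xi=(\eta,Z)$. As branches of $f$ we take extensions $\sigma_i$ of $\gamma_i$ with $\sigma_iZ=h_{\eta,\gamma_i\eta}Z$. By induction $\sigma_wZ=h_wZ$, where
\[
h_w=h_{y_{n-1},y_n}\circ\dots\circ h_{y_0,y_1}.
\]
Up to a cyclic permutation of the factors, $h_w$ is a product of $M$ polynomial self-maps $F_s$ of $\mathbb A^N$, indexed by $s\in\mathbb Z/M$. The map $F_s$ is the composition, in order of increasing $i$, of the maps
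\[
\Phi T'_{y_{i+M}}T_{y_i},\qquad 0\le i\le n-M,\quad i\equiv s\pmod M,
\]
possibly preceded by one map $\Phi T'_y$ and followed by one map $T_y$.

\smallskip
{\bf Step 4: the degrees.} Write $\deg_q$ for the $q$-th degree of a rational self-map of $\mathbb P^N$. Thus $\deg_1F=\max_i\mathbf d_i\asymp\langle\phi,\mathbf d\rangle$. In this step, implied constants may depend on $\nu$ but not on $w$. By \eqref{step}, up to such constants, $\deg_1F_s$ lies between the two products
\[
\prod_{i\equiv s}(1\pm\epsilon)R\,\theta(G(w,i)).
\]
Hence $\prod_s\deg_1F_s$ satisfies the bounds claimed for $\delta_M^\pi(w)$. Also $\deg_1F_s=O((2R)^{n/M})$.

Linear automorphisms do not change degrees on $\mathbb P^N$. Lemmas \ref{sub} and \ref{mono}, applied over the ground field $\Omega_Y$, and \eqref{A} therefore give
\[
\deg_qF_s=O\big((\kappa R)^{n/M}\big)\qquad(q\ne1),
\]
where $\kappa\to0$ as $\nu\to\infty$. Fix $\nu$ large enough for Step 2 and for $2\kappa^{1/M}\le\epsilon\theta_m$.

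Use the polarisation $\mathcal O(1,\dots,1)$ on the fibres. Then $\delta_q^\pi(w)$ is a combination, with fixed positive coefficients, of the products $\prod_s\deg_{q_s}F_s$ with $\sum q_s=q$. Every product in which some $q_s\ne1$ is $O((\epsilon\theta_mR)^n)$. Since $\Theta(w)\ge\theta_m^n$, both assertions follow.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{mixed}, parts 1)--3)}
The sequence $C^2\sum_{|w|=n}\delta_j^Y(w)\delta_q^\pi(w)$ is submultiplicative. By \eqref{sum} and Fekete's lemma, the limit
\begin{equation}\label{ljq}
\lambda_{j,q}=\lim_{n\to\infty}\Big(\sum_{|w|=n}\delta_j^Y(w)\delta_q^\pi(w)\Big)^{1/n}
\end{equation}
exists. By Lemma \ref{sub}(b), it depends only on the branches and on the fields $\Omega_Y\subset\Omega$. In part 1), the two semi-conjugacies have the same fields, and a list of branches of $f'$ is also a list of branches of $f$. This proves 1).

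If $X$ is smooth, $\lambda_{0,q}$ is by definition the number $\lambda_q(f|\pi)$ of \cite{T}. In general, \cite{T} takes a smooth alteration $\tau$ of $X$ and the pullback $\tau^*f$, which $\tau$ semi-conjugates to $\deg(\tau)f$. It then sets $\lambda_q(f|\pi)=\lambda_q(\tau^*f|\pi\tau)/\deg\tau$. By 1), this is again $\lambda_{0,q}$. The case where the base is a point gives
\[
\lambda_p(f)=\lim_{n\to\infty}\Big(\sum_{|w|=n}\delta_p^X(w)\Big)^{1/n},
\]
and likewise $\lambda_j(g)=\lambda_{j,0}$. In particular $\lambda_0(f)=\lambda_0(g)=d$.

\smallskip
We prove 2). Put $m_p(w)=\max_j\delta_j^Y(w)\delta_{p-j}^\pi(w)$, and choose $H$ so that $H-L$ is nef. By \eqref{factor},
\begin{equation}\label{easy}
m_p(w)\le\frac{(H^k)}{(L^lH^e)}\,\delta_p^X(w).
\end{equation}
Hence $\max_j\lambda_{j,p-j}\le\lambda_p(f)$.

For $t\in\mathbb N$, let $\delta_{p,t}^X$ be the function $\delta_p^X$ for the polarisation $H+tL$:
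\[
\delta_{p,t}^X(\sigma)=\frac{(\Gamma_\sigma\cdot(H_0+tL_0)^{k-p}(H_1+tL_1)^p)}{(\Gamma_\sigma\cdot(H_0+tL_0)^k)}.
\]
The divisors $L_0$ and $L_1$ come from the $l$-dimensional variety $\Gamma_{\bar\sigma}$. So the numerator and denominator have degree $l$ in $t$. Comparing leading coefficients and using \eqref{factor}, we get
\begin{equation}\label{limit}
\lim_{t\to\infty}\delta_{p,t}^X(w)=\sum_j\frac{\binom pj\binom{k-p}{l-j}}{\binom kl}\,\delta_j^Y(w)\delta_{p-j}^\pi(w)\le m_p(w).
\end{equation}
The constant $C$ does not depend on $t$. Fekete's lemma therefore gives $\lambda_p(f)^n\le C\sum_{|w|=n}\delta_{p,t}^X(w)$ for all $n$ and $t$. Letting $t\to\infty$ yields
\[
\lambda_p(f)^n\le C\sum_{|w|=n}m_p(w).
\]
Taking $n$-th roots and using \eqref{ljq} proves 2).

\smallskip
We prove 3). Fix a list of branches, and let $\delta$ be one of $\delta_p^X$, $\delta_j^Y$, $\delta_q^\pi$. By Kingman's subadditive ergodic theorem, the uniformly bounded functions $\frac1n\log\delta(w_1\cdots w_n)$ converge $\mu$-almost everywhere to the constant
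\[
\chi(\delta,\mu)=\inf_n\frac1n\int\log\big(C\delta(w_1\cdots w_n)\big)\,d\mu.
\]
This constant does not depend on the polarisations. With $h(\mu)$ the entropy of $\mu$, we define $\lambda_p(f;\mu)$, $\lambda_j(g;\mu)$ and $\lambda_q(f|\pi;\mu)$ as
\begin{equation}\label{mu}
\exp\big(h(\mu)+\chi(\delta,\mu)\big)\qquad\text{for }\delta=\delta_p^X,\ \delta_j^Y,\ \delta_q^\pi\text{ respectively.}
\end{equation}
Log-concavity follows from Lemma \ref{sub}(c).

Apply the formula for $\chi$ to $\delta_{p,t}^X$ and let $t\to\infty$. By \eqref{limit},
\[
\chi(\delta_p^X,\mu)\le\frac1n\int\log\big(Cm_p(w_1\cdots w_n)\big)\,d\mu.
\]
As $n\to\infty$, the right side tends to $\max_j\big(\chi(\delta_j^Y,\mu)+\chi(\delta_{p-j}^\pi,\mu)\big)$, by dominated convergence. The opposite inequality follows from \eqref{easy}. This proves the product formula for $\mu$.

Finally, we use the subadditive variational principle \cite[Theorem 1.1]{CFH}. For the submultiplicative function $C\delta$ on the words of a full shift, it states that
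\[
\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\delta(w)=\sup_\mu\big(h(\mu)+\chi(\delta,\mu)\big),
\]
where $\mu$ runs over all invariant probability measures. The function of $\mu$ on the right is affine and upper semicontinuous. It therefore attains its maximum at an ergodic measure. \qed

\subsection{Proof of Theorem \ref{main}}
The sequences $C\min_{|w|=n}\delta_j^Y(w)$ and $C\max_{|w|=n}\delta_j^Y(w)$ are submultiplicative, so the limits $\alpha_j^\pm(g)$ exist. They are positive because $|\log\delta_j^Y(w)|=O(|w|)$, and independent of $L$ by Lemma \ref{sub}(b). From \eqref{ljq},
\[
\alpha_j^-(g)\lambda_q(f|\pi)\le\lambda_{j,q}\le\alpha_j^+(g)\lambda_q(f|\pi).
\]
The case $q=0$ gives the bounds on $\lambda_j(g)/\lambda_0(g)$. Theorem \ref{mixed}(2) now gives part 1).

\smallskip
We prove 2). Fix $j$ and write $\delta=\delta_j^Y$. For this function we may take $C=2^l$. Given $M\ge2$, let $\theta(G)=(C\delta_j(G))^{1/M}$, and define $\Theta$ by \eqref{Theta}. For $t\in\mathbb R$, put
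\[
\Lambda_M(t)=\lim_{n\to\infty}\Big(\sum_{|w|=n}\Theta(w)^t\Big)^{1/n},\qquad
\Lambda'_M(t)=\lim_{n\to\infty}\Big(\sum_{|w|=n}\delta(w)\Theta(w)^t\Big)^{1/n}.
\]
These limits exist because $\Theta(ww')\asymp\Theta(w)\Theta(w')$.

Apply Lemma \ref{realise} to $\theta^t$, and take $p=j+M$. By \eqref{ljq}, as $\epsilon\to0$ we have
\[
\lambda_{j,M}/R\to\Lambda'_M(t),\qquad \lambda_{0,M}/R\to\Lambda_M(t),
\]
while $\lambda_{i,q}/R\le\epsilon\lambda_i(g)$ for all $i$ and all $q\ne M$. By Theorem \ref{mixed}(2), it follows that
\begin{equation}\label{test}
\frac{\lambda_p(f)}R\to\Lambda'_M(t),\qquad
\frac1R\max_ic_i\lambda_{p-i}(f|\pi)\to c_j\Lambda_M(t).
\end{equation}

We next compare $\Theta$ with $\delta$. For $s\in\mathbb Z/M$, let $\Pi_s(w)$ be the product of the numbers $C\delta(w_{i+1}\cdots w_{i+M})$ over $0\le i\le n-M$ with $i\equiv s$. Thus $\Theta=\prod_s\Pi_s^{1/M}$. The subwords occurring in $\Pi_s$ are consecutive and disjoint, and cover all but fewer than $2M$ letters of $w$. Submultiplicativity gives $\delta(w)\le C_M\Pi_s(w)$, with $C_M$ independent of $w$. Hence
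\begin{equation}\label{dom}
\delta(w)\le C_M\Theta(w).
\end{equation}
H\"older's inequality gives $\sum_w\Theta^t\le\prod_s(\sum_w\Pi_s^t)^{1/M}$, and each inner sum factors over the disjoint subwords. Therefore
\begin{equation}\label{holder}
\Lambda_M(t)\le\Big(\sum_{|u|=M}(C\delta(u))^t\Big)^{1/M}.
\end{equation}

{\bf Case 1:} the upper bound with coefficients $c_i$ always holds. By \eqref{test}, $\Lambda'_M(t)\le c_j\Lambda_M(t)$. For $t\ge0$, let $\Lambda(t)=\lim_n(\sum_{|w|=n}\delta(w)^t)^{1/n}$, which exists by submultiplicativity. From \eqref{dom} and \eqref{holder},
\[
\Lambda(t+1)\le\Lambda'_M(t)\le c_j\Big(\sum_{|u|=M}(C\delta(u))^t\Big)^{1/M}.
\]
Letting $M\to\infty$ gives $\Lambda(t+1)\le c_j\Lambda(t)$. Since $\Lambda(0)=d$, we obtain
\[
\alpha_j^+(g)^t\le\Lambda(t)\le d\,c_j^t\qquad(t\in\mathbb N).
\]
Hence $c_j\ge\alpha_j^+(g)$.

{\bf Case 2:} the lower bound with coefficients $c_i$ always holds. By \eqref{test} and \eqref{dom},
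\[
c_j\Lambda_M(t)\le\Lambda'_M(t)\le\Lambda_M(t+1)\qquad(t\in\mathbb R).
\]
Since $\Lambda_M(0)=d$, we get $\Lambda_M(-t)\le d\,c_j^{-t}$ for $t\in\mathbb N$.

Fix a word $u$ of length $m$. Every subword $u'$ of length $M$ of the periodic sequence $uuu\cdots$ satisfies $C\delta(u')\le C_u(C\delta(u))^{M/m}$, with $C_u$ independent of $M$. Put $\rho=C_u^{1/M}(C\delta(u))^{1/m}$. Keeping only the prefix of this sequence in the sum defining $\Lambda_M(-t)$, we find $\Lambda_M(-t)\ge\rho^{-t}$. Thus $c_j\le d^{1/t}\rho$. Letting $t\to\infty$ and then $M\to\infty$ gives $c_j\le(C\delta(u))^{1/m}$. Minimising over $u$ and letting $m\to\infty$ gives $c_j\le\alpha_j^-(g)$. This proves 2).

\smallskip
Part 3) follows from 1) and 2), with $c_j=\lambda_j(g)/\lambda_0(g)$.

\smallskip
We prove 4). Let $u$ and $u'$ be words of length $n$ at which $\delta_j^Y$ is smallest and largest. Slide a window of length $n$ along the word $uu'$. Consecutive windows $w,w'$ satisfy $\sigma_{w'}=\sigma_a^{-1}\sigma_w\sigma_b$ for some letters $a,b$. By Lemma \ref{sub}(a), $\log\delta_j^Y$ changes at each step by at most a constant $C_1$ independent of $n$. It takes at most $\sharp g^n$ distinct values. Hence
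\[
\log\delta_j^Y(u')-\log\delta_j^Y(u)\le C_1(\sharp g^n-1).
\]
If $\liminf\sharp g^n/n=0$, this gives $\alpha_j^-(g)=\alpha_j^+(g)$, and \eqref{PF} follows.

By Lemma \ref{split}, the same argument applies to $\delta_q^\pi$, with $\sharp f^n$ in place of $\sharp g^n$. So if $\liminf\sharp f^n/n=0$, then $\delta_q^\pi(w)^{1/|w|}\to\lambda_q(f|\pi)/d$ uniformly as $|w|\to\infty$. Log-concavity follows from Lemma \ref{sub}(c). \qed

\subsection{Proofs of Theorem \ref{mixed}(4) and Theorem \ref{irr}}
Both proofs use the following construction. Let $z_1,\dots,z_k$ be independent variables. Let $W$ be either the trivial group, or (when $l,e\ge2$) the group of order two that exchanges $z_1$ with $z_2$ and simultaneously $z_{l+1}$ with $z_{l+2}$. Put
\[
X=(\mathbb P^1)^k/W,\qquad Y=(\mathbb P^1)^l/W,
\]
with $\pi$ induced by the first $l$ coordinates.

Let $\tau$ have block diagonal type $A=A'\oplus A''$, with blocks of sizes $l$ and $e$. It preserves $\Omega_Y$. Every automorphism of $\Omega_Y/K(Y)$ extends to an element of $U$: let it act on $z_{l+1},\dots,z_k$ by the same element of $W$ as on $z_1,\dots,z_l$. Hence $\pi$ sends $\Gamma_\tau(\xi)$ to a positive rational multiple of $\Gamma_{\bar\tau}(\eta)$. So every sufficiently divisible multiple of $\Gamma_\tau$ is semi-conjugate to a multiple of $\Gamma_{\bar\tau}$.

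Let $U'\subset U$ be the subgroup of finite index fixing $\tau\xi$ and all the $z_i$. As branches of a sufficiently divisible multiple of $\Gamma_\tau$ we can take the elements $u\tau$, with $u$ running through representatives of $U/U'$, all repeated equally often. Their types are equidistributed in $WA$.

For a sum of such correspondences, Lemma \ref{mono} and \eqref{ljq} give
\begin{equation}\label{random}
\frac{\lambda_{j,q}}d=\lim_{n\to\infty}\mathbb E\big[\|\wedge^jA'_w\|\,\|\wedge^qA''_w\|\big]^{1/n}.
\end{equation}
Here $w$ is a uniformly random word of length $n$, and $A'_w\oplus A''_w$ is the type of $\sigma_w$.

\begin{proof}[Proof of Theorem \ref{mixed}(4)]
Let $(x_{j,q})$ be the array, normalised by $x_{0,0}=1$. Take $W$ trivial, and let $R$ be a large integer. Let $D_r$ denote a diagonal matrix whose first $r$ entries are $R$ and whose other entries are $R^{-1}$. The product of its first $j$ entries is $R^{r-|r-j|}$.

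Given positive rational numbers $b_{r,s}$ with sum $1$, choose multiplicities so that a proportion $b_{r,s}$ of the branches has type $D_r\oplus D_s$. All these diagonals are non-increasing, so \eqref{random} becomes
\[
\frac{\lambda_{j,q}}d=\sum_{r=0}^l\sum_{s=0}^eR^{-|r-j|-|s-q|}\,\big(R^{r+s}b_{r,s}\big).
\]
Set the right side equal to $x_{j,q}$. The matrix of this linear system in the unknowns $R^{r+s}b_{r,s}$ tends to the identity as $R\to\infty$. For large $R$ the system therefore has a positive rational solution. The equation with $j=q=0$ says that $\sum b_{r,s}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
If $f$ is irreducible, all the $\Gamma_{\sigma_i}$ coincide. By Lemma \ref{split}, the multiplicative functions $\delta_l^Y$ and $\delta_e^\pi$ are then constant on words of a given length. So \eqref{ljq} gives $d\lambda_{j,q}=\lambda_{j,0}\lambda_{0,q}$ whenever $j\in\{0,l\}$ or $q\in\{0,e\}$. If $\min\{l,e,p,k-p\}\le1$, this covers all pairs with $j+q=p$. Then \eqref{PF} follows from Theorem \ref{mixed}(2).

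Next let $l=e=p=2$ and $|W|=2$. Put
\[
D=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Let $f$ be a sufficiently divisible multiple of $\Gamma_\tau$, where $\tau$ has type $D\oplus D$ or $D\oplus DJ$. Then $A'_w=J^{\epsilon_1}D\cdots J^{\epsilon_n}D$, with independent uniform $\epsilon_i\in\{0,1\}$. Moving the matrices $J$ to the right gives
\[
\|A'_w\|=\prod_{i=1}^nx_i+\prod_{i=1}^n(3-x_i),
\]
where $x_i=2$ if $\epsilon_1+\dots+\epsilon_i$ is even, and $x_i=1$ otherwise. The $x_i$ are independent and uniform in $\{1,2\}$, so
\[
\mathbb E[x_i]=\tfrac32,\qquad \mathbb E[x_i^2]=\tfrac52,\qquad \mathbb E[x_i(3-x_i)]=2.
\]
For the type $D\oplus D$ we have $A''_w=A'_w$. For the type $D\oplus DJ$, the norm $\|A''_w\|$ is given by the same expression, with $x_i$ replaced by $3-x_i$ for even $i$.

In both cases \eqref{random} gives $\lambda_{1,0}=\lambda_{0,1}=3d/2$ and $\lambda_{2,0}=\lambda_{0,2}=2d$. So \eqref{PF} predicts $\lambda_2(f)=9d/4$. Expanding $\|A'_w\|\,\|A''_w\|$ into four products gives instead $\lambda_{1,1}=5d/2$ in the first case and $\lambda_{1,1}=\sqrt5\,d$ in the second. Since
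\[
2<\sqrt5<\tfrac94<\tfrac52,
\]
we have $\lambda_2(f)=\lambda_{1,1}$, and both strict inequalities occur.

Finally let $\min\{l,e,p,k-p\}\ge2$. Enlarge these examples by $l-2$ base coordinates and $e-2$ fibre coordinates. On the $k-4$ new coordinates take $A$ diagonal, with $p-2$ entries $R$ and $k-p-2$ entries $R^{-1}$. For a set $I$ of new coordinates, let $r_I$ be the product of the corresponding entries. By \eqref{random} and Theorem \ref{mixed}(2), each side of \eqref{PF}, divided by $d^2$, is the maximum over $I$ of $r_I$ times the same quantity for the four-dimensional example in degree $p-|I|$. We have $r_I=R^{p-2}$ when $I$ is the set of entries equal to $R$, and $r_I\le R^{p-3}$ otherwise. For large $R$ both maxima are attained at this set, so the strict inequalities persist.
\end{proof}

\section{An application to primitive correspondences}

A correspondence $f$ of $X$ is \emph{primitive} if it has no semi-conjugacy onto a correspondence $(Y,g)$ with $0<\dim Y<\dim X$. For multi-valued $f$, the criteria of \cite[Section 6]{T} exclude only factors $g$ of special kinds. The following criterion excludes all factors.

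\begin{corollary}
Let $f$ be an irreducible correspondence of $X$. Then $f$ is primitive in each of the following cases.

a) $\dim X=2$, and $\lambda_1(f)$ is irrational.

b) $\dim X=3$, and $\lambda_1(f)$, $\lambda_2(f)$ and $\lambda_2(f)/\lambda_1(f)$ are irrational.
\end{corollary}

\begin{proof}
Suppose that a factor exists. By Theorem \ref{irr}, formula \eqref{PF} holds. Consider the two sequences $(\lambda_j(g)/d)_j$ and $(\lambda_q(f|\pi)/d)_q$. Their last terms are $\delta_l^Y(\sigma_1)$ and $\delta_e^\pi(\sigma_1)$, which are rational. If $\dim X=2$, it follows that $\lambda_1(f)$ is rational.

If $\dim X=3$, the two sequences are $(1,r)$ and $(1,a,b)$ in some order, with $r,b\in\mathbb Q$. Then $\lambda_1(f)=d\max\{r,a\}$ and $\lambda_2(f)=d\max\{ra,b\}$. If both are irrational, their ratio is the rational number $r$.
\end{proof}

\end{document}
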